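\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{The G\"ottsche threshold\\ for hypersurfaces of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $n$ and $\delta$, the number of $\delta$-nodal hypersurfaces
of degree $d$ in $\PP^n$ passing through the appropriate number of
general points is eventually a polynomial in $d$. We prove that, once
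$d$ exceeds a constant depending only on $n$, this polynomial gives the
correct number for all $\delta\le n(d-2)+2$. The same range is valid for
arbitrary isolated singularities. The bound is sharp: we compute the
error at $\delta=n(d-2)+3$ and find that it is not zero. For plane
curves the error formula holds in every degree $d\ge3$, which shows that
the threshold predicted by G\"ottsche is exact for every odd
$\delta\ge5$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The Severi degree $N_\delta(n,d)$ is the number of hypersurfaces with
exactly $\delta$ nodes and no other singular point in a general
$\delta$-dimensional linear system of degree $d$ on the complex
projective space $\PP^n$, $n\ge2$. If $d$ is large with respect to
$\delta$, this number is the value of a polynomial $Q_\delta(n,d)$ in
$d$, called the {\it node polynomial}. The threshold problem asks for
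the range in which the equality $N_\delta=Q_\delta$ actually holds.

For plane curves, polynomiality was proved by Fomin and Mikhalkin
\cite{FM}, and, on arbitrary surfaces, by Tzeng \cite{Tz} and by Kool,
Shende and Thomas \cite{KST}. G\"ottsche \cite{Go} conjectured the range
$\delta\le2d-2$, which was established by Kleiman and Shende \cite{KS}.
Block \cite{Bl} verified by computation that the resulting threshold
$d\ge\lceil\delta/2\rceil+1$ is exact for $3\le\delta\le14$. In higher
dimensions, formulas for few singular points were found by Vainsencher
\cite{Va} and Kazarian \cite{Ka}, and polynomiality for arbitrary
isolated singularities was proved by Rennemo \cite{Re}; see also Li and
Tzeng \cite{LT} for the case of curves. The latter method asks $\CO(d)$
to separate all schemes of a certain length, which for $\delta$ nodes is
at least $(n+1)\delta$. It thus reaches only values of $\delta$ up to
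about $d/(n+1)$.

Here we solve the threshold problem in every dimension for all large
degrees. Put
$$c=c(n,d)=n(d-2)+3\ ;$$
this is the codimension of the variety $\Lambda_d$ of hypersurfaces
singular along a line. We show that there is a number $d_0(n)$ such
that, for $d\ge d_0(n)$,
\begin{itemize}
\item one has $N_\delta(n,d)=Q_\delta(n,d)$ for all $\delta<c$, and the
analogous equality holds for any collection of isolated singularities of
total Tjurina number less than $c$ (Theorem \ref{tpol} in section
\ref{secpol});
\item for $\delta=c$ the equality fails, and, with $p=(n-1)(d-2)$,
$$Q_c(n,d)-N_c(n,d)=(-2)^c\,\deg\Lambda_d\sum_{0\le j\le c/2}
\binom pj2^{p-3j}$$
(Theorem \ref{terr} in section \ref{secerr}).
\end{itemize}
For $n=2$ the second formula is valid for all $d\ge3$ and reads
$$N_{2d-1}(2,d)-Q_{2d-1}(2,d)=4\cdot9^{d-2}\,d(d-1)(d^2-d+2)\ .$$
We do not compute $d_0(n)$, and for $n\ge3$ we make no claim about
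smaller degrees.

The main step is a statement of independent interest: apart from
$\Lambda_d$ and a set of still larger codimension, every hypersurface
has isolated singularities which are simultaneously and versally
deformed by the hypersurfaces of the same degree (Theorem \ref{tver} in
section \ref{secver}). This should be compared with the criterion of
Shustin and Tyomkin \cite{ST} and du Plessis and Wall \cite{PW}, by
which versality holds if $d\ge5$ and the total Tjurina number is less
than $4(d-1)$. That criterion is not sufficient for our purpose. The
Tjurina number of a member of a general linear system can exceed the
dimension of the system, and for $n\ge5$ the number of nodes in our
range itself goes beyond $4(d-1)$. We show instead that a failure of
versality in codimension at most $nd$ would be carried by a curve of
bounded degree, at least four, along which all partial derivatives are
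proportional, and that this is too expensive.

Section \ref{secfin} deals with Hilbert functions of finite schemes.
The versality theorem is proved in Section \ref{secnon} and applied to
enumeration in Section \ref{secenum}. Section \ref{secsharp} is devoted
to the contribution of the hypersurfaces singular along a line.

\section{Finite schemes}\label{secfin}

Throughout, $n\ge2$ is fixed, $S=\bigoplus S_d=\C[x_0,\dots,x_n]$, and
a quantity is called {\it bounded}, or written $O(1)$, if its absolute
value has a bound depending only on $n$.

\subsection{Growth of Hilbert functions}

Let $A\subset\PP^n$ be a finite scheme with saturated ideal $I$ and
Hilbert function $h_A$. Choose a linear form $l$ vanishing at no point
of $A$. The difference $\Delta(t)=h_A(t)-h_A(t-1)$ is the Hilbert
function of $S/(I,l)$, and $\sum_t\Delta(t)=\len A$.

We use two standard facts on the Hilbert function $H$ of a graded
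quotient of a polynomial ring \cite[Theorems 4.2.10 and 4.3.3]{BH}.
By Macaulay's theorem, if $H(t)\le t$, then $H$ is non-increasing from
$t$ on. By Gotzmann's persistence theorem, if $H(t)=H(t+1)\le t$ and the
ideal is generated in degrees $\le t$, then $H$ is constant from $t$ on.
The first part of the next lemma is due to Bigatti, Geramita and
Migliore \cite{BGM}; we include a proof, since our schemes are not
reduced.

\begin{lem}\label{lgrow}
(1) Suppose that $\Delta(t)=\Delta(t+1)=e$, where $1\le e\le t$, and let
$K$ be the ideal generated by $I_{\le t}$. Then $K_{t+1}=I_{t+1}$, and
$\dim(S/K)_j=h_A(t)+e(j-t)$ for all $j\ge t$.

(2) Suppose that the forms in $I_{d-1}$ have finitely many common
zeros. If $t\ge d-2$ and $1\le\Delta(t)\le t$, then
$\Delta(t+1)<\Delta(t)$.
\end{lem}

\begin{proof}
Denote reduction modulo $l$ by a bar. The dimension of
$(\bar S/\bar K)_{t+1}$ is at least $\Delta(t+1)=e$, and at most $e$ by
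Macaulay's theorem. Hence $\bar K_{t+1}=\bar I_{t+1}$ and
$I_{t+1}=K_{t+1}+lI_t=K_{t+1}$. By persistence,
$\dim(\bar S/\bar K)_j=e$ for $j\ge t$. In these degrees $\bar K$
therefore agrees with its saturation, which is the ideal of a scheme of
length $e$ and is $e$-regular. So $\bar K$ is $t$-regular, and the
syzygies among its generators are generated in degrees $\le t+1$.

The kernel $((K:l)/K)(-1)$ of $K/lK\to\bar S$ is a quotient of this
syzygy module. It vanishes in degrees $\le t+1$, because
$(K:l)_j\subset I_j=K_j$ for $j\le t$. Thus $l$ is not a zero divisor on
$S/K$, which proves (1).

If (2) failed, then by (1) all forms in $I_{t+1}$, and hence all forms
in $I_{d-1}$, would vanish on a curve.
\end{proof}

\subsection{Dependent schemes}

A {\it curve} is a locally Cohen--Macaulay projective scheme of pure
dimension one, possibly reducible and non-reduced.

\begin{prop}\label{pcurve}
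Let $d$ be sufficiently large with respect to $n$. Let $Z\subset\PP^n$
be a finite scheme of length at most $(n+1)!\,d$, defined by forms of
degree $d-1$, such that $S_d\to H^0(\CO_Z(d))$ is not surjective. Then
there is a curve $\Gamma$ of degree $e\ge4$, whose Hilbert polynomial
belongs to a finite set depending only on $n$, such that
$$\len(Z\cap\Gamma)\ge ed-O(1)\ .$$
\end{prop}

\begin{proof}
Let $A\subset Z$ be a minimal subscheme imposing dependent conditions on
$S_d$. Then $h_A(d)=\len A-1$, so that $\Delta(d+1)=1$ and $\Delta(t)=0$
for $t>d+1$. Put $M=5(n+1)!$. The bound on the length gives an integer
$t\in[d/4,d/2]$ with $\Delta(t)\le M\le t$. Hence $\Delta\le M$ from
$d/2$ on, and Lemma \ref{lgrow}(2) yields $\Delta(d-2)\ge4$.

Trivialize $\CO_A(1)$, and take a non-zero linear functional $\xi$ on
$H^0(\CO_A)$ which vanishes on the image of $S_d$. By minimality, $\xi$
vanishes on no non-zero ideal, so the pairing $\xi(uv)$ is perfect. The
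images of $S_j$ and $S_{d-j}$ are orthogonal, whence
$h_A(j)+h_A(d-j)\le\len A$. In other words ({\it cf.}~\cite{GKR}),
\begin{equation}\label{ecb}
\sum_{i=0}^j\Delta(i)\le\sum_{i=0}^j\Delta(d+1-i)\le M(j+1),
\qquad j\le d/2\ .
\end{equation}
Taking $j=4M$, we find $i\in[2M,4M]$ with $\Delta(i)\le2M$. Therefore
$\Delta$ is non-increasing from $4M$ on. Taking $j=4M+4M^2$, we obtain
$$\sum_{i=4M}^{4M+4M^2}\big(\Delta(i)-\Delta(d+1-i)\big)\le4M^2\ .$$
The $4M^2+1$ summands are non-negative integers, so the summand with
some index $i=t$ is zero. Thus $\Delta$ has a constant value $e$ on
$[t,d+1-t]$, where $t$ is bounded and $4\le e\le M\le t$. In particular,
$\len A\ge ed-O(1)$.

Lemma \ref{lgrow}(1) gives a scheme $\Gamma_0\supset A$ with Hilbert
polynomial $h_A(t)+e(j-t)$, whose coefficients are bounded. Let
$\CO_\Gamma$ be the quotient of $\CO_{\Gamma_0}$ by its maximal subsheaf
of finite length. The length of this subsheaf is bounded, since
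$\chi(\CO_\Gamma)\ge e(3-e)/2$ for every one-dimensional projective
scheme of degree $e$ \cite[Theorem 4.3.2]{BH}. The curve $\Gamma$ has
the required properties.
\end{proof}

\section{Non-versal hypersurfaces}\label{secnon}

\subsection{The versality theorem}\label{secver}

For $f\in S_d$, put $f_i=\partial f/\partial x_i$, and let $Z_f$ be the
scheme defined by $f_0,\dots,f_n$. Its local rings are the Tjurina
algebras of the hypersurface $\{f=0\}$. We call $f$ {\it versal} if
$Z_f$ is finite and $S_d\to H^0(\CO_{Z_f}(d))$ is surjective. The
non-versal forms make up a closed cone $B_d\subset S_d$. It contains the
irreducible cone $\Lambda_d$ of forms singular along a line. For
$d\ge3$ one has
$$\codim\Lambda_d=(nd+1)-2(n-1)=c\ .$$

\begin{thm}\label{tver}
There is a number $d_0(n)\ge3$ such that, for $d\ge d_0(n)$, the cone
$\Lambda_d$ is an irreducible component of $B_d$, and all other
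components have codimension greater than $c$.
\end{thm}

The proof is given in section \ref{secpf}, after two lemmas.

\subsection{Auxiliary estimates}

\begin{lem}\label{ltau}
Let $d$ be sufficiently large, and let $Y\subset S_d$ be an irreducible
variety of codimension at most $nd$ whose general member $f$ has finite
$Z_f$. Then $\len Z_f\le(n+1)!\,d$ for general $f\in Y$.
\end{lem}

\begin{proof}
Let $A\subset Z_f$ be defined by the integral closure of the ideal sheaf
of $Z_f$. We claim that the forms in the tangent space $T_fY$ vanish on
$A$. This is a version of Teissier's idealistic Bertini theorem
\cite{Te}.

Assume that $Y$ is smooth. In an affine chart $\C^n\subset\PP^n$ with
coordinates $z_i$, let $F$ be the universal polynomial on $Y\times\C^n$,
and let $J=(F,F_{z_1},\dots,F_{z_n})$. After shrinking $Y$, each
component $E$ of the exceptional divisor of the normalized blow-up of
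$J$ dominates $Y$. Near a general point of $E$, a vector field
$\partial$ on $Y$ lifts to a vector field $\theta$ tangent to $E$. We
have
$$\partial F=\theta(F)-\sum_i\theta(z_i)F_{z_i},\qquad
\operatorname{ord}_E\theta(F)\ge\operatorname{ord}_EF\ .$$
Hence $\operatorname{ord}_E\partial F\ge\operatorname{ord}_EJ$ for all
$E$, and $\partial F$ is integral over $J$. Restricting an equation of
integral dependence to the fibre over $f$ proves the claim.

It follows that $h_A(d)\le\codim Y\le nd$. So $\Delta(t)\le2n$ for some
$t\in[d/2,d]$, and then $\Delta(d)\le2n$. By Lemma \ref{lgrow}(2),
$$\len A\le nd+n(2n-1)\le(n+1)d\ .$$
Finally, for an ideal $J$ of finite colength in a regular local ring
$\CO$ of dimension $n$, with multiplicity $e(J)$ and integral closure
$\bar J$, one has
$$\len\CO/J\le e(J)=e(\bar J)\le n!\,\len\CO/\bar J\ ,$$
the last inequality being that of Lech \cite{Le}.
\end{proof}

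\begin{lem}\label{lprop}
Let $\Gamma\subset\PP^n$ be a curve of degree $e\ge4$ disjoint from
$\{x_0=x_1=0\}$. Let $u\in S_r$ vanish on no irreducible component of
$\Gamma$, and let $v_0,\dots,v_n\in H^0(\CO_\Gamma(r))$. Then the linear
space
$$L=\{g\in S_d\ |\ ug_i=v_ig_n\ \text{on}\ \Gamma,\ i=0,\dots,n\}$$
has codimension at least $(n+1)(d-ne)$ in $S_d$.
\end{lem}

\begin{proof}
We may assume that $d>ne$. Put $x=x_1/x_0$ and $y_i=x_{i+1}/x_0$,
$i=1,\dots,n-1$. The projection $(x_0:x_1):\Gamma\to\PP^1$ is finite of
degree $e$. Its generic fibre is the spectrum of an $e$-dimensional
algebra $R=\Bbbk[y]/I$ over $\Bbbk=\C(x)$, and $u$ is invertible in $R$.
If $G$ is the dehomogenization of $g\in L$, then, by the equations of
$L$ and Euler's formula, the classes in $R$ of $G$ and of all its first
derivatives are fixed multiples of the class of
$\partial G/\partial y_{n-1}$.

(1) Assume that $n=2$. The monomials $1,y,\dots,y^{e-1}$ form a basis of
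$R$. For $G=\sum_{i<e}p_i(x)y^i$, the relation $G_x=wG_y$, where $w\in R$
is fixed, is a linear differential system $p'=C(x)p$ of size $e$. Its
solutions form a complex vector space of dimension at most $e$. Letting
$p_i$ range over the polynomials of degree $\le d-e$, we get
$\codim L\ge e(d-e)\ge3(d-2e)$.

(2) Assume that $n\ge3$. The kernel of the $\Bbbk$-linear map
$$\varphi:\Bbbk[y]\to R^n,\qquad
G\mapsto(G,G_{y_1},\dots,G_{y_{n-1}})\ ,$$
is an ideal $I'\subset I$. We claim that $\dim I/I'\ge n+1$.

Fix a monomial order, and let $\Omega$ be the set of the $e$ monomials
outside the initial ideal of $I$. Call $m\notin\Omega$ a {\it border
monomial} if $m/y_i\in\Omega$ for some $i$. Such an $m$ is not the
leading monomial of any $G\in I'$, since $m/y_i$ would be the leading
monomial of $G_{y_i}\in I$. So it suffices to find $n+1$ border
monomials. There is one among the powers of each of the $n-1$ variables,
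and we need two more. As $e\ge4$, after renumbering the variables one of
the following cases occurs.
\begin{itemize}
\item $y_1^2\in\Omega$. Take the first monomials outside $\Omega$ in the
sequences $y_1y_2^k$ and $y_1^2y_2^k$, $k\ge1$.
\item $y_1y_2\in\Omega$. Do the same with $y_1^ky_2$ and $y_1y_2^k$,
$k\ge2$.
\item $\Omega$ has no monomial of degree two and contains $y_1,y_2,y_3$.
Take $y_1y_2$ and $y_1y_3$.
\end{itemize}
This proves the claim.

The rank of $\varphi$ is thus between $e+n+1$ and $ne$, and its image is
spanned by the images of the monomials of degree less than $ne$. For
$g\in L$, the vector $\varphi(G)$ lies in a fixed cyclic submodule of
$R^n$, which has dimension at most $e$. Choose monomials
$m_0,\dots,m_n$ in $y$ of degree less than $ne$ whose images are
linearly independent modulo this submodule. The space of polynomials
$\sum p_i(x)m_i$ with $\deg p_i\le d-ne$ meets $L$ only in zero.
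\end{proof}

\subsection{Proof of Theorem \ref{tver}}\label{secpf}

Consider first the forms with $\dim Z_f\ge1$. For $n\ge3$ and large $d$,
Slavov's theorem \cite{Sl} states that their locus has a unique
component of maximal dimension, and that this component is $\Lambda_d$.
For $n=2$ the same is true for all $d\ge3$. Indeed, the forms divisible
by the square of a form of degree $k\le d/2$ have codimension
$k(4d-5k+3)/2$, which exceeds $2d-1$ if $k\ge2$.

Since $c<nd$, it remains to exclude, for large $d$, an irreducible
$Y\subset B_d$ of codimension at most $nd$ whose general member $f$ has
finite $Z_f$. By Lemma \ref{ltau}, Proposition \ref{pcurve} applies to
$Z_f$ and gives a curve $\Gamma$ of bounded degree $e\ge4$. In general
coordinates, $\Gamma$ is disjoint from $\{x_0=x_1=0\}$, and $f_n$
vanishes on no component of $\Gamma$. Then $f_n$ is not a zero divisor
in $\CO_\Gamma$, and it generates an ideal sheaf of colength $e(d-1)$.
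The ideal sheaf $(f_0,\dots,f_n)\CO_\Gamma$ has colength at least
$ed-O(1)$. Hence the quotient
$(f_0,\dots,f_n)\CO_\Gamma/f_n\CO_\Gamma$ has bounded length $r$. It is
annihilated by a product $u$ of $r$ linear forms, which can be chosen
to vanish on no component of $\Gamma$. Consequently,
$$uf_i=v_if_n\quad\text{on}\ \Gamma,\qquad v_i\in H^0(\CO_\Gamma(r)),
\quad i=0,\dots,n\ .$$
The coordinate system, the curve $\Gamma$, and the sections $u,v_i$ are
parameterized by a scheme of finite type which does not depend on $d$.
Lemma \ref{lprop} now gives $\codim Y\ge(n+1)d-O(1)$, a contradiction
for large $d$. \qed

\section{Enumeration of singular hypersurfaces}\label{secenum}

\subsection{Tautological integrals}

The construction in this subsection is that of \cite{LT,Re}. Let
$\alpha=(\alpha_1,\dots,\alpha_r)$ be a collection of analytic types of
isolated hypersurface singularities in $n$ variables, with Tjurina
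numbers $\tau_i$, and put $\tau=\sum\tau_i$. Denote by $N_\alpha(d)$ the
number of members of a general $\tau$-dimensional linear system of
degree $d$ whose singularities are exactly $\alpha$.

To a germ $g$ of type $\alpha_i$ at a point of $\PP^n$, attach the finite
scheme $Z(g)$ with ideal $(g)+\fm^{\tau_i+2}$, and let $\lambda_i$ be
its length. The germ $g$ is $(\tau_i+1)$-determined up to contact
equivalence, and its contact orbit has codimension $\tau_i+n$ in
$\CO/\fm^{\tau_i+2}$ (see \cite[Section I.2]{GLS}). Thus a general
element $g'$ of the ideal of $Z(g)$ has type $\alpha_i$ and satisfies
$Z(g')=Z(g)$, and the schemes $Z(g)$ with a given support form an
irreducible family of dimension $\lambda_i-\tau_i-n$.

Put $\lambda=\sum\lambda_i$. Let $W$ be the closure, in the Hilbert
scheme of $\PP^n$, of the set of disjoint unions $\coprod Z(g_i)$ with
$g_i$ of type $\alpha_i$. This is an irreducible projective variety of
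dimension $\lambda-\tau$. For an open set $U\subset\PP^n$, let
$W(U)\subset W$ consist of the schemes contained in $U$. Each $Z\in W$
contains the first-order neighborhood of each of its points. Therefore
a hypersurface containing $Z$ is singular at all points of $Z$.

Let $E_d$ be the vector bundle of rank $\lambda$ on $W$ with fibres
$H^0(\CO_Z(d))$, and put
$$Q_\alpha(d)=\int_Wc_{\lambda-\tau}(E_d)\ .$$
The Koszul complex of $x_0,\dots,x_n$ shows that the $(n+1)$-st
difference of the sequence $[E_d]$ vanishes in the Grothendieck group.
Hence $Q_\alpha$ is a polynomial in $d$.

\subsection{Versal families}

Let $A\subset S_d$ be an affine subspace, and let $U\subset\PP^n$ be a
Zariski open set. Denote by $\CV(U,A)\subset W(U)\times A$ the zero
scheme of the section $(Z,f)\mapsto f|_Z$ of $E_d$. It carries the
localized top Chern class \cite[Section 14.1]{Fu}, of dimension
$\dim A-\tau$, which we call its {\it virtual class}.

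\begin{lem}\label{lver}
(1) If $(Z,f)\in\CV(U,A)$, then near the support of $Z$ the equation $f$
is a limit of polynomials having there singular points of types
$\alpha_1,\dots,\alpha_r$.

(2) Suppose that the singular points in $U$ of the members of $A$ form a
family proper over $A$. Let $A^\circ\subset A$ be an open set such that
each $f\in A^\circ$ has finitely many singular points in $U$, and $T_fA$
surjects onto the sum of their Tjurina algebras. Then, over $A^\circ$,
the push-forward of the virtual class is the reduced closure of the set
of members whose singularities in $U$ are exactly $\alpha$. This closure
is the image of $\CV(U,A)$, and it is empty or of pure codimension
$\tau$.
\end{lem}

\begin{proof}
Choose an affine chart $\C^n$ containing the finitely many points in
question. Let $P$ be the space of polynomials of degree $\le D$, where
$D$ is very large, and regard $A$ as an affine subspace of $P$. The zero
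scheme $\CV(\C^n,P)$ is a vector bundle over $W(\C^n)$. Thus it is
reduced and irreducible, of dimension $\dim P-\tau$. For its general
point $(Z,g)$, the singularities of $\{g=0\}$ are exactly $\alpha$, and
$Z$ is the scheme attached to them. This proves (1).

Let $(Z,f)\in\CV(U,A)$ with $f\in A^\circ$. The germ $(A,f)$ is the base
of a versal deformation of the singularities of $\{f=0\}$ in $U$
\cite[Section II.1]{GLS}. Hence there are a holomorphic retraction
$\rho:(P,f)\to(A,f)$ and local coordinate changes $\Phi_g$ near these
singular points, holomorphic in $g$ and with $\Phi_f=\mathrm{id}$, such
that $g$ and $\rho(g)\circ\Phi_g$ differ by a unit. Local coordinate
changes preserve $W$. So $(Z',g)\mapsto(\Phi_g(Z'),g)$ identifies the
germ of $\CV(\C^n,P)$ at $(Z,f)$ with the pull-back of $\CV(U,A)$ by the
submersion $\rho$.

It follows that, over $A^\circ$, the scheme $\CV(U,A)$ is reduced of the
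expected dimension, so that its virtual class is its fundamental cycle.
It also follows that its general points have the same description as
those of $\CV(\C^n,P)$; properness ensures that no further singular
point appears in $U$. At these points $Z$ is determined by $f$, which
proves (2).
\end{proof}

\subsection{Polynomiality}\label{secpol}

\begin{thm}\label{tpol}
If $d\ge d_0(n)$ and $\tau\le n(d-2)+2$, then $N_\alpha(d)=Q_\alpha(d)$.
\end{thm}

\begin{proof}
On $W\times\PP(S_d)$, restriction to $Z$ is a section of
$E_d\boxtimes\CO(1)$. The push-forward of its localized top Chern class
to $\PP(S_d)$ has codimension $\tau$ and degree
\begin{equation}\label{edeg}
\int_{W\times\PP^\tau}c_\lambda(E_d\boxtimes\CO(1))=Q_\alpha(d)\ .
\end{equation}
By Theorem \ref{tver}, a general $\PP^\tau\subset\PP(S_d)$ consists of
versal forms. Lemma \ref{lver}(2), with $A=S_d$ and $U=\PP^n$, shows
that the number (\ref{edeg}) is $N_\alpha(d)$.
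\end{proof}

In particular, if $\alpha$ consists of $\delta$ nodes, then $Q_\alpha$
is the node polynomial $Q_\delta(n,d)$.

\section{Sharpness of the bound}\label{secsharp}

From now on, $\alpha$ consists of $\delta$ nodes.

\subsection{The first error term}\label{secerr}

\begin{thm}\label{terr}
Suppose that $d\ge d_0(n)$, or that $n=2$ and $d\ge3$. Put
$p=(n-1)(d-2)$. Then
\begin{equation}\label{eerr}
Q_c(n,d)-N_c(n,d)=\mu\cdot\deg\Lambda_d,\qquad
\mu=(-2)^c\sum_{0\le j\le c/2}\binom pj2^{p-3j}\ .
\end{equation}
In particular, $Q_c(n,d)\ne N_c(n,d)$.
\end{thm}

\begin{rem}\label{rplane}
For $n=2$ one has $c=2d-1$ and $\mu=-8\cdot9^{d-2}$. The variety
$\PP(\Lambda_d)$ is the birational image of $\PP^2\times\PP^m$,
$m=(d-2)(d+1)/2$, under $(l,h)\mapsto l^2h$, so its degree is
$4\binom{m+2}2$. This gives
$$N_{2d-1}(2,d)-Q_{2d-1}(2,d)=4\cdot9^{d-2}\,d(d-1)(d^2-d+2)\ .$$
Together with \cite{KS}, the formula shows that, for odd $\delta\ge5$,
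the least degree from which $N_\delta=Q_\delta$ holds is exactly
$\lceil\delta/2\rceil+1$. For example, no cubic has five nodes, and we
obtain $Q_5(2,3)=-1728$, in agreement with the known node polynomial
(see \cite{Bl}).
\end{rem}

The number $\mu$ is a local intersection number at a general point of
$\Lambda_d$. To compute it, we replace the hypersurface by its quadratic
part along the singular line, and let the degree vary while $\delta$
remains fixed.

\subsection{The quadratic model}\label{secmod}

Write the homogeneous coordinates as $(x_0,x_1,y_1,\dots,y_{n-1})$. Let
$\ell$ be the line $\{y=0\}$, and put $U=\PP^n\setminus\{x_0=x_1=0\}$.
For an integer $k\ge3$, put
$$p_k=(n-1)(k-2),\qquad \nu_k=p_k+k\ .$$
Choose a symmetric matrix $q$ of size $n-1$, whose entries are binary
forms of degree $k-2$ in $x_0,x_1$, such that $\det q$ has $p_k$ simple
zeros $\xi_i\in\ell$. A general $q$ has this property. Since
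$H^1(\CO_\ell(1))=0$, the sequence
$$0\to H^0(\CO_\ell(1))^{n-1}\overset{q}\longrightarrow
H^0(\CO_\ell(k-1))^{n-1}\to\bigoplus_i\operatorname{coker}q(\xi_i)\to0$$
is exact. Let $T_1$ be a complement to the image of $q$, and put
$T=H^0(\CO_\ell(k))\oplus T_1$. Then $\dim T=\nu_k+1$. To $t=(a,b)\in T$
we attach the forms
$$F_t=y^{\mathsf T}qy+b\cdot y+a,\qquad
D_t=4a\det q-b^{\mathsf T}\operatorname{adj}(q)\,b\in
H^0(\CO_\ell(\nu_k))\ .$$
The matrix $\operatorname{adj}q(\xi_i)$ has rank one. Hence
$D_t(\xi_i)=-s_i^2$, where $s_i$ is a suitable coordinate of the class
of $b$ in $\operatorname{coker}q(\xi_i)$. The $s_i$ are coordinates on
$T_1$, and we obtain an isomorphism
\begin{equation}\label{ekum}
T\cong\{(s,D)\in\C^{p_k}\times H^0(\CO_\ell(\nu_k))\ |\
D(\xi_i)=-s_i^2\ \text{for all}\ i\}\ .
\end{equation}
In particular, the map $\pi:t\mapsto D_t$ is finite and flat, and
$D_t\ne0$ for $t\ne0$.

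Let $\varepsilon\in\C^*$ act on $U$ by $y\mapsto\varepsilon y$, and on
$T$ by $\varepsilon*(a,b)=(\varepsilon^2a,\varepsilon b)$. Then
$$F_{\varepsilon*t}(x,\varepsilon y)=\varepsilon^2F_t(x,y),\qquad
D_{\varepsilon*t}=\varepsilon^2D_t\ .$$

\begin{lem}\label{lmod}
(1) The singular locus of $\{F_0=0\}$ in $U$ is $\ell$. The singular
points in $U$ of the hypersurfaces $\{F_t=0\}$ form a family proper over
$T$.

(2) For $t\ne0$, these singular points lie over the multiple roots of
$D_t$. A root of multiplicity $m\ge2$ different from all $\xi_i$ gives
one point, with Milnor number $m-1$. A root $\xi_i$ gives two nodes if
$m=2$, and one point with Milnor number $m$ if $m\ge3$.

(3) For $t\ne0$, the space $T$ surjects onto the sum of the Tjurina
algebras of these points.
\end{lem}

\begin{proof}
Let $x$ be a local coordinate on $\ell$. Away from the $\xi_i$,
completing the square turns $F_t$ into
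$y^{\mathsf T}qy+D_t/(4\det q)$. Near $\xi_i=\{x=0\}$, an affine change
of $y$, holomorphic in $x$ and $t$, turns it into
$$y_2^2+\dots+y_{n-1}^2+xy_1^2+sy_1+\beta(x)\ .$$
Here $s$ is a non-zero constant multiple of $s_i$, and $D_t$ equals
$4x\beta-s^2$ up to a unit independent of $t$. The singular points over
$x=0$ are given by
$$s=\beta(0)=0,\qquad y_1^2+\beta'(0)=0,\qquad y_2=\dots=y_{n-1}=0\ .$$
These normal forms give (2) and the first assertion of (1). The total
singular scheme in $U\times T$ is affine over $\ell\times T$ and
invariant under $\C^*$, which acts on $y$ and $T$ with positive weights.
It is finite over $\ell\times\{0\}$, and hence finite over
$\ell\times T$ by the graded Nakayama lemma. This completes (1).

Denote first-order variations by a dot. At a root different from the
$\xi_i$, the image of a variation in the Tjurina algebra is given by
$\dot D$ modulo $x^{m-1}$. At a multiple root $\xi_i$, the sum of the
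Tjurina algebras has the basis $1,x,\dots,x^{m-2},y_1$, and the image is
given by $\dot s_i$ and by $\dot D/x$ modulo $x^{m-1}$. By (\ref{ekum}),
the variations $\dot s_i$ with $s_i=0$ are arbitrary, while $\dot D$ is
an arbitrary form vanishing at the corresponding $\xi_i$. Since the
binary forms of degree $\nu_k$ surject onto the functions on the divisor
of $D_t$, we get (3).
\end{proof}

\subsection{The equivariant degree}

Consider the zero scheme $\CV_k\subset W(U)\times T$ of the section
$(Z,t)\mapsto F_t|_Z$. By Lemma \ref{lmod}(1), it is proper over $T$.
The section is invariant if $E_k$ is twisted by the character of weight
two. The push-forward of the equivariant virtual class has the form
$$\Xi(k)\,z^\delta\in A^\delta_{\C^*}(T)=\Z\,z^\delta\ ,$$
where $z$ is the class of the origin in the representation of weight
one.

\begin{prop}\label{pxi}
For every $\delta\ge1$ and every $k\ge3$,
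\begin{equation}\label{exi}
\Xi(k)=4^\delta\sum_{0\le j\le\delta/2}8^{-j}\binom{p_k}j
\binom{\nu_k-\delta}{\delta-2j}\ ,
\end{equation}
where the binomial coefficients are understood as polynomials in their
upper entries.
\end{prop}

\begin{proof}
We first show that $\Xi(k)$ is a polynomial in $k$. Replace $W$ by a
projective equivariant resolution; this does not change the
push-forward. The fixed components $X$ lying over $W(U)$ parameterize
schemes supported on $\ell$. They are projective and independent of $k$.
Apply the localization formula \cite{GP} to the virtual class, and push
it forward to $T$. The Euler class of $T$ cancels against the class of
the origin, and we get
$$\Xi(k)\,z^\delta=\sum_X\int_X\frac{e(E_k)}{e(N_X)}\ ,$$
where $N_X$ is the normal bundle of $X$ in the resolution and $e$ is the
equivariant Euler class. The Koszul sequence
$0\to\CO(k-1)\to\CO(k)^2\to\CO(k+1)\to0$ of $x_0,x_1$ is equivariant and
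exact on $U$. Thus the equivariant class $[E_k]$ is linear in $k$, and
the right-hand side is polynomial in $k$.

It is now enough to prove (\ref{exi}) when $\nu_k\ge2\delta$. Then
$\dim T>\delta$, so the origin can be ignored. By Lemmas \ref{lver}(2)
and \ref{lmod}, the class $\Xi(k)z^\delta$ is that of the reduced closure
of the $\delta$-nodal locus. This closure is the union of the sets
$\pi^{-1}(C_J)$, where $J$ is a set of $j\le\delta/2$ zeros of $\det q$,
and
$$C_J=\{\Pi_J^2\,G^2H\ |\ \deg G=\delta-2j,\
\deg H=\nu_k-2\delta+2j\}\ ,$$
with $\Pi_J$ the form of degree $j$ vanishing on $J$. The cone $C_J$ has
codimension $\delta$. Its projectivization is parameterized birationally
by the classes of $G$ and $H$, so
$$\deg C_J=2^{\delta-2j}\binom{\nu_k-\delta}{\delta-2j}\ .$$
As $D$ has weight two, the equivariant class of $C_J$ is
$(2z)^\delta\deg C_J$. A general element of $C_J$ vanishes at $\xi_i$
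exactly when $\xi_i\in J$. By (\ref{ekum}), the cycle $\pi^*[C_J]$ is
therefore $2^j$ times the reduced preimage of $C_J$. Summation over $J$
gives (\ref{exi}).
\end{proof}

\subsection{Proof of Theorem \ref{terr}}

Put $\delta=c$, and let $V\subset S_d$ be the closure of the set of
versal forms with exactly $\delta$ nodes. By Lemma \ref{lver}(2), it is
empty or of pure codimension $c$.

(1) We claim that the image of $\CV(\PP^n,S_d)$ in $S_d$ is contained in
the union of $V$, $\Lambda_d$, and a closed cone of codimension greater
than $c$. For $d\ge d_0(n)$ this follows from Theorem \ref{tver}. Let
$n=2$ and $d\ge3$. The non-reduced curves were treated in section
\ref{secpf}. A reduced curve in the image has total delta invariant at
least $\delta$, by Lemma \ref{lver}(1) and semicontinuity. Those among
such curves which are not $\delta$-nodal have codimension greater than
$\delta$ \cite[Propositions 2.1 and 2.2]{CH}. Nodal plane curves are
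versal, by the classical independence of the adjoint conditions. The
claim follows.

Thus the push-forward of the virtual class is the cycle
$[V]+\mu[\Lambda_d]$ for some integer $\mu$, and $\deg V=N_c(n,d)$. By
(\ref{edeg}),
$$Q_c(n,d)=N_c(n,d)+\mu\deg\Lambda_d\ .$$

(2) Let $f\in\Lambda_d$ be general. By Bertini's theorem its singular
locus is a line, which we take for $\ell$. The part of $f$ which is
quadratic in $y$ is given by a general matrix $q$. Use the notation of
section \ref{secmod} with $k=d$, and identify $t=(a,b)$ with the form
$a+b\cdot y$. Notice that $\nu_d=c-1$ and $\dim T=c$.

The tangent space to $\Lambda_d$ at $f$ is spanned by the forms singular
along $\ell$ and by the forms $x_i\,\partial f/\partial y_j$, $i=0,1$.
Hence $f+T$ is a transversal slice to $\Lambda_d$. By (1), no form $f+t$
with small $t\ne0$ vanishes on a scheme from $W$, and $\mu$ is the
degree of the part of the virtual class of $\CV(U,f+T)$ lying over $f$.

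Consider the family
$$F_{\varepsilon,t}(x,y)=\varepsilon^{-2}f(x,\varepsilon y)+t(x,y),
\qquad\varepsilon\in\C,\ t\in T\ ,$$
for which $F_{1,t}=f+t$ and $F_{0,t}=F_t$. Let
$\CZ\subset W(U)\times\C\times T$ be the corresponding zero scheme, and
put $\CZ_0=\CZ\cap\{t=0\}$. The singular locus of $F_{\varepsilon,0}$ in
$U$ is $\ell$ for every $\varepsilon$, so $\CZ_0$ is proper over $\C$.

The set $\CZ_0$ is also open in $\CZ$. Indeed, let $\varepsilon$ vary in
a bounded set, and let $t\ne0$ be small. If $\varepsilon\ne0$, then
$$F_{\varepsilon,t}(x,y)=\varepsilon^{-2}(f+\varepsilon*t)(x,\varepsilon
y)$$
vanishes on no scheme from $W$, as we have just seen. If
$\varepsilon=0$, then for any $t\ne0$ the total Milnor number of
$\{F_t=0\}$ in $U$ is at most $\nu_d=\delta-1$, by Lemma \ref{lmod}(2).
So $F_t$ vanishes on no scheme from $W(U)$, by Lemma \ref{lver}(1).

By conservation of number \cite[Section 10.2]{Fu}, applied to the part
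of the virtual class of $\CZ$ supported on $\CZ_0$, the integer $\mu$ is
the degree of the virtual class of $\CV_d$.

(3) The scheme $\CV_d$ is supported over the origin of $T$. The space
$T$ has $d+1$ coordinates of weight two and $p$ coordinates of weight
one, so the origin has class $2^{d+1}z^c$. Hence $\Xi(d)=2^{d+1}\mu$. In
formula (\ref{exi}) we have $\nu_d-\delta=-1$ and
$\binom{-1}{c-2j}=(-1)^c$. Since $c=p+d+1$, we conclude that
$$\mu=\frac{(-4)^c}{2^{d+1}}\sum_{0\le j\le c/2}8^{-j}\binom pj
=(-2)^c\sum_{0\le j\le c/2}\binom pj2^{p-3j}\ .\eqno\qed$$

\end{document}
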